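\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\add}{\operatorname{add}}
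\newcommand{\thick}{\operatorname{thick}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\EG}{\operatorname{EG}}

\begin{document}

\title{Faces of the mutation graph of support $\tau$-tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{two-term subcategories; exceptional sequences; support $\tau$-tilting modules; reachable-in-face property; exceptional bundles}

\begin{abstract}
Let $R$ be a presilting object in a triangulated category whose indecomposable summands form an exceptional sequence, and let $\Lambda=\End R$. Suppose that, in every iterated mutation of this sequence, the morphisms from one term to another lie in a single degree. We show that the summands of any presilting object in the two-term subcategory $R\ast R[1]$ belong to one such mutation, and deduce that every face of the mutation graph of support $\tau$-tilting $\Lambda$-modules is connected. This applies to all piecewise hereditary algebras and to the Beilinson algebras. It also implies that every exceptional bundle of homological dimension at most one on a projective space is constructible. Without the hypothesis on degrees, two support $\tau$-tilting modules with a common summand can be connected by mutations, but not by mutations keeping that summand. Hence the reachable-in-face property fails for finite dimensional algebras in general.
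\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Support $\tau$-tilting modules were introduced by Adachi, Iyama and Reiten \cite{AIR}. Their mutations form a regular graph, the exchange graph of the algebra. This graph is connected for $\tau$-tilting finite algebras \cite{AIR}, and for hereditary and cluster-tilted algebras \cite{BMRRT}. Connectedness was proved for gentle algebras by Fu, Geng, Liu and Zhou \cite{FGLZ}, for skew-gentle algebras by He, Zhou and Zhu \cite{HZZ}, and for quasi-silted algebras by Dai, Fu, Geng and Liu \cite{DFGL}. He and Le \cite{HL} continue the study of the algebras arising from surfaces, and disconnected examples can be found in the work of Terland \cite{T}.

A face of the exchange graph consists of the vertices having a given direct summand. Sleator, Tarjan and Thurston \cite{STT} showed that a shortest path between two vertices of a face of the associahedron stays in that face. This is called the non-leaving-face property. The weaker reachable-in-face property asks only that two vertices of a face which are joined by some path be joined by a path in the face. For cluster algebras, the weaker property was conjectured by Fomin and Zelevinsky and proved by Cao and Li \cite{CL}, and the stronger one was proved by Fu, Geng and Liu \cite{FGL}. In $\tau$-tilting theory, the reachable-in-face property was established for gentle and for 2-Calabi-Yau tilted algebras in \cite{FGLZ}, and for quasi-silted algebras in \cite{DFGL}. These works leave open whether it holds for every finite dimensional algebra.

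An older notion of mutation, that of exceptional sequences, goes back to Gorodentsev and Rudakov \cite{GR} and Bondal \cite{B}. An exceptional bundle on $\PP^d$ is called constructible if it can be obtained from $(\OO,\dots,\OO(d))$ by mutations. Every exceptional bundle on $\PP^2$ is constructible \cite{GR}, and there are analogous theorems for del Pezzo surfaces \cite{KO} and for quivers \cite{CB}. On $\PP^3$, the members of full exceptional sequences of bundles are constructible \cite{P}. In arbitrary dimension, Brambilla \cite{Br} treats the exceptional bundles resolved by powers of two fixed bundles, in particular the Steiner bundles. To our knowledge, the general case is open for every $d\geq3$. In other triangulated categories, mutation of full exceptional sequences can fail to be transitive \cite{CHS}.

In this paper we settle the reachable-in-face problem and relate it to exceptional sequences. The answer is negative. The property fails for an algebra of dimension eight with an acyclic quiver, and for a string algebra whose exchange graph is connected (Theorem~\ref{thm:counter}). Moreover, the non-leaving-face property fails for $\tau$-tilting finite algebras (Theorem~\ref{thm:nlf}), and an acyclic quiver does not force the exchange graph to be connected (Theorem~\ref{thm:infinite}). Our main positive result is that all faces are connected when the algebra comes from a \emph{pure} exceptional sequence (Theorem~\ref{thm:main}). This covers all piecewise hereditary algebras, which have arbitrarily large global dimension, whereas the algebras in \cite{DFGL} have global dimension at most three. It also covers the strong exceptional sequences on del Pezzo surfaces and the Beilinson algebras. As an application, every exceptional bundle on $\PP^d$ of homological dimension at most one is constructible (Theorem~\ref{thm:bundle}). We do not settle constructibility in higher homological dimension.

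The strategy for the positive result is taken from \cite{HZZ}. There the algebra is realized as the endomorphism algebra of a rigid object $R$, not necessarily maximal, and mutation is studied in $R\ast R[1]$. The roles of $R$ and of a given object $U$ are interchanged, a numerical invariant is decreased until a common summand appears, and reduction at this summand gives an induction. We have no surface, so we use the size of a presentation of $U$ in place of an intersection number. We decrease it by replacing $R$ with a new object built from a part of that presentation. This step is also indebted to the reduction algorithm for matrix problems, and to the algorithm of Derksen and Weyman \cite{DW} for quivers, which likewise rests on generalized Kronecker quivers.

Section~\ref{sec:two} collects facts on two-term subcategories. Section~\ref{sec:pure} introduces pure exceptional sequences and proves two lemmas about them. The counterexamples are constructed in Section~\ref{sec:counter}. In Section~\ref{sec:conn}, which does not depend on Section~\ref{sec:counter}, we prove the connectedness of faces and apply it to exceptional bundles.

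\subsection*{Convention}
We work over an algebraically closed field $\k$, which is $\mathbb{C}$ in statements about varieties, and we put $D=\Hom_\k(-,\k)$. The letter $\D$ denotes an algebraic, $\k$-linear, Krull-Schmidt triangulated category. We write $\Hom^i(X,Y)=\Hom(X,Y[i])$ and assume that $\Hom^\ast(X,Y)=\bigoplus_i\Hom^i(X,Y)$ is finite dimensional. Morphisms are composed from right to left. For $X,Y\in\D$,
\begin{enumerate}
\item $|X|$ is the number of non-isomorphic indecomposable summands of $X$, and $\ell(X)$ is the number of its indecomposable summands counted with multiplicity;
\item $\add X$ and $\thick X$ are the additive and the thick subcategory generated by $X$;
\item $X\ast Y$ consists of the objects $M$ admitting a triangle $X'\to M\to Y'\to X'[1]$ with $X'\in\add X$ and $Y'\in\add Y$.
\end{enumerate}
An object $X$ is \emph{presilting} if $\Hom^i(X,X)=0$ for all $i>0$. Two objects are \emph{compatible} if their direct sum is presilting.

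\section{Two-term subcategories}\label{sec:two}

In this section $R$ is a basic presilting object in $\D$, with $|R|=n$ and $\Lambda=\End R$.

\subsection{Presentations}
The subcategory $R\ast R[1]$ is closed under extensions, since $\Hom^1(R,R)=\Hom^2(R,R)=0$. It is closed under direct summands by \cite[Proposition~2.1]{IYo}. Each of its objects $X$ has a \emph{presentation}, that is, a triangle
\begin{equation}\label{eq:pres}
Q\xrightarrow{f}P\to X\to Q[1]
\end{equation}
with $P,Q\in\add R$, and $f$ can be chosen to be a radical morphism. The \emph{index} of $X$ is $\ind X=[P]-[Q]\in K_0(\add R)=\mathbb{Z}^n$. The following lemma is standard.

\begin{lemma}\label{lem:E}
Let $X$ and $X'$ be presented by $f\colon Q\to P$ and $f'\colon Q'\to P'$. Then $\Hom^i(X,X')=0$ for $i\geq2$, and
\begin{equation}\label{eq:E}
\Hom^1(X,X')\cong\Hom(Q,P')\big/\big(\Hom(P,P')f+f'\Hom(Q,Q')\big).
\end{equation}
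In particular, $X$ is presilting if and only if
\begin{equation}\label{eq:rigid}
\Hom(Q,P)=\End(P)f+f\End(Q).
\end{equation}
In this case the orbit of $f$ under $\Aut P\times\Aut Q$ is open in $\Hom(Q,P)$. If moreover $f$ is radical, then $P$ and $Q$ have no indecomposable summand in common.
\end{lemma}

\begin{proof}
The first assertion is immediate. Since $\Hom^1(P,X')=0$, the space $\Hom^1(X,X')$ is the cokernel of $\Hom(P,X')\to\Hom(Q,X')$. For $S\in\add R$ we have $\Hom(S,X')=\Hom(S,P')/f'\Hom(S,Q')$, and \eqref{eq:E} follows. The right hand side of \eqref{eq:rigid} is the image of the differential of the orbit map. If $f$ is radical, it consists of radical morphisms. This gives the last two assertions.
\end{proof}

\subsection{Exchange graphs and their faces}

\begin{definition}
The \emph{exchange graph} $\EG(R)$ has as vertices the basic presilting objects $U\in R\ast R[1]$ with $|U|=n$, up to isomorphism. Two vertices are adjacent if they have exactly $n-1$ indecomposable summands in common. For a basic presilting object $G\in R\ast R[1]$, the \emph{face} $\EG_G(R)$ is the full subgraph on the vertices having $G$ as a summand. In particular $\EG_0(R)=\EG(R)$.
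\end{definition}

\begin{theorem}[\cite{AIR,IJY,DIJ}]\label{thm:known}
The following hold.
\begin{enumerate}
\item Every basic presilting object $G\in R\ast R[1]$ is a summand of a vertex of $\EG(R)$, and of exactly two vertices if $|G|=n-1$.
\item The functor $\Hom(R,-)$ induces a bijection, compatible with direct summands, from these objects to the basic $\tau$-rigid pairs over $\Lambda$. It identifies $\EG(R)$ with the exchange graph $\EG(\Lambda)$ of support $\tau$-tilting $\Lambda$-modules.
\item A presilting object in $R\ast R[1]$ is determined by its index. The indices of the indecomposable summands of $G$ span a simplicial cone of dimension $|G|$, and these cones form a fan in $\mathbb{R}^n$.
\end{enumerate}
\end{theorem}

\begin{definition}
The algebra $\Lambda$ has the \emph{reachable-in-face property} if any two vertices of a face which are joined by a path in $\EG(\Lambda)$ are joined by a path in that face. It has the \emph{non-leaving-face property} if every shortest path between two vertices of a face lies in that face.
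\end{definition}

\subsection{Reduction at an exceptional object}
An object $G$ is \emph{exceptional} if $\Hom^\ast(G,G)=\k$. For such $G$, the objects $\LL_GX$ and $\RR_GX$ are defined by the evaluation and coevaluation triangles
\[
\Hom^\ast(G,X)\otimes G\to X\to\LL_GX\to,\qquad
\RR_GX\to X\to D\Hom^\ast(X,G)\otimes G\to.
\]
If $G\in\thick R$, then $\LL_G$ identifies the Verdier quotient $\thick R/\thick G$ with the subcategory of all $X\in\thick R$ satisfying $\Hom^\ast(G,X)=0$. So silting reduction takes the following form.

\begin{theorem}[{\cite[Theorem~2.37]{AI}, \cite[Section~3]{IYa}, \cite[Section~4]{J}}]\label{thm:red}
Let $G\in R\ast R[1]$ be exceptional, and let the vertex $G\oplus B$ of $\EG(R)$ be its Bongartz completion. Then $\LL_GB$ is a basic presilting object with $n-1$ indecomposable summands, and $G\oplus V\mapsto\LL_GV$ is an isomorphism
\[
\EG_G(R)\cong\EG(\LL_GB),
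\]
which takes each face $\EG_{G\oplus G'}(R)$ onto the face of $\LL_GG'$.
\end{theorem}

\section{Pure exceptional sequences}\label{sec:pure}

\subsection{Definition and examples}
An \emph{exceptional sequence} $\E=(E_1,\dots,E_n)$ is a sequence of exceptional objects with $\Hom^\ast(E_j,E_i)=0$ for $j>i$. It need not generate $\D$. We call it \emph{presilting} if $\bigoplus_iE_i$ is presilting. A \emph{mutation} replaces two consecutive terms $(E,F)$ by $(\LL_EF,E)$ or by $(F,\RR_FE)$. The result is again an exceptional sequence, and the two operations are inverse to each other \cite{B}.

Two exceptional sequences are \emph{equivalent} if they are related by mutations and by shifts of individual terms. We write $\F\preceq\E$ if $\F$ is a subsequence of a sequence equivalent to $\E$.

\begin{lemma}\label{lem:order}
Let $\E$ be an exceptional sequence.
\begin{enumerate}
\item If $\F'\preceq\F$ and $\F\preceq\E$, then $\F'\preceq\E$.
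\item If $\E=(\E_1,\E_2,\E_3)$ and $\F\preceq\E_2$, then $(\E_1,\F,\E_3)\preceq\E$.
\item A permutation of $\E$ which is an exceptional sequence is equivalent to $\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (2) is clear. The mutations $(E,F)\mapsto(F,\RR_FE)$ move any subsequence to the front without changing its terms, so (1) follows from (2). In (3), two terms occurring in opposite orders in the two sequences are orthogonal in both directions. The permutation is a product of transpositions of consecutive terms of this kind, and these transpositions are mutations.
\end{proof}

\begin{definition}
An exceptional sequence $\E$ is \emph{pure} if, for every pair $(E,F)\preceq\E$, the space $\Hom^i(E,F)$ is non-zero for at most one $i$.
\end{definition}

By Lemma~\ref{lem:order}~(1), if $\E$ is pure, then so is every $\F\preceq\E$. The following examples are well known.

\begin{proposition}\label{prop:ex}
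\begin{enumerate}
\item Let $\mathcal{H}$ be an $\Ext$-finite hereditary abelian category. Every exceptional sequence in $D^b(\mathcal{H})$ is pure, and the indecomposable summands of any basic presilting object can be ordered into an exceptional sequence.
\item Every exceptional sequence in the bounded derived category of a del Pezzo surface is pure.
\item A full exceptional sequence of $d+1$ sheaves on a smooth projective variety of dimension $d$ is pure. In particular, $(\OO,\dots,\OO(d))$ is pure on $\PP^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Indecomposable objects are shifts of objects of $\mathcal{H}$. Let $(M,N)$ be an exceptional pair in $\mathcal{H}$. By the lemma of Happel and Ringel \cite[4.1]{HR}, a non-zero morphism $M\to N$ is a monomorphism or an epimorphism. If there is one, then $\Ext^1(M,N)$ is a quotient of $\Ext^1(N,N)$ or of $\Ext^1(M,M)$, and so vanishes.

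Let $M[a]$ and $N[b]$ be summands of a presilting object, with $M,N\in\mathcal{H}$ and $a<b$. Then $\Hom^\ast(N[b],M[a])$ lies in positive degrees, so it is zero. The indecomposable summands with a fixed shift are exceptional and admit no cycle of non-zero morphisms, by \cite[4.2]{HR}. This gives the required order.

(2) Exceptional objects are shifts of sheaves, and an exceptional pair of sheaves has at most one non-zero $\Ext$ group \cite[Section~2]{KO}.

(3) By \cite[Sections~2 and 3]{BP}, every iterated mutation of such a sequence is, up to shifts, a strong exceptional sequence, that is, one with all morphisms in degree zero.
\end{proof}

\subsection{Kronecker pairs}
Let $\W$ be a subcategory of $\D$. Two indecomposable presilting objects are \emph{linked in $\W$} if they are the ends of a finite sequence of indecomposable objects of $\W$ in which consecutive terms are compatible.

\begin{lemma}\label{lem:kron}
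Let $(E,F)$ be an exceptional pair with $\Hom^\ast(E,F)=\Hom(E,F)\neq0$, and let $h\colon E^b\to F^a$ be a non-zero morphism whose cone $Z$ is presilting. Then the following hold.
\begin{enumerate}
\item $Z\in\add(Z_1\oplus Z_2)$ for a pair $(Z_1,Z_2)$ equivalent to $(E,F)$.
\item Each indecomposable summand of $Z$ is linked in $F\ast E[1]$ to $F$ or to $E[1]$.
\item $\ell(Z)<a+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The category $\thick(E\oplus F)$ is the bounded derived category of the Kronecker quiver with $r=\dim\Hom(E,F)$ arrows, and $E,F$ are the indecomposable projective modules. We use the classical list of rigid modules over this quiver.

If $r=1$, the indecomposable objects of $F\ast E[1]$ are $F$, $\LL_EF$, $E[1]$. If $r\geq2$, the indecomposable presilting objects of $F\ast E[1]$ form two lists $F=M_0,M_1,\dots$ and $E[1]=N_0,N_1,\dots$, where
\[
M_{-1}=E,\quad M_{i+1}=(\RR_{M_i}M_{i-1})[1],\qquad
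N_{-1}=F[1],\quad N_{i+1}=(\LL_{N_i}N_{i-1})[-1].
\]
The $M_i$ are the preprojective modules, and the $N_i$ with $i\geq1$ are the preinjective modules. In both cases, two distinct objects are compatible exactly when they are consecutive in one list, and they then form a pair equivalent to $(E,F)$. This proves (1) and (2).

Each indecomposable summand of $Z$ has index $a'[F]-b'[E]$ with $a',b'\geq0$ and $a'+b'\geq1$, where equality holds only for $F$ and $E[1]$. These two objects are not compatible, and $a,b>0$. So $Z$ has another summand, and (3) follows.
\end{proof}

The next lemma allows us to apply Lemma~\ref{lem:kron} to two terms which are not consecutive.

\begin{lemma}\label{lem:adj}
Let $\E=(E_1,\dots,E_n)$ be a pure presilting exceptional sequence with $n\geq2$ and $\Hom(E_1,E_n)\neq0$. Suppose that for each $1<j<n$, one of $\Hom(E_1,E_j)$ and $\Hom(E_j,E_n)$ is zero. Then some permutation of $\E$ is an exceptional sequence in which $E_n$ immediately follows $E_1$.
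\end{lemma}

\begin{proof}
Write $i\to j$ if $i<j$ and $\Hom^\ast(E_i,E_j)\neq0$. We claim that there is no chain $1=j_0\to j_1\to\dots\to j_s=n$ with $s\geq2$. Otherwise, take one with $s\geq2$ minimal and put $G_t=E_{j_t}$. By minimality,
\begin{equation}\label{eq:chord}
\Hom^\ast(G_t,G_u)=0\quad\text{if $u\geq t+2$ and $(t,u)\neq(0,s)$.}
\end{equation}
Since $\E$ is pure and presilting, $\Hom^\ast(G_{t-1},G_t)$ lies in a single degree $d_t\leq0$, and $\Hom^\ast(G_0,G_s)$ lies in degree $0$. Put $H_s=G_s$ and $H_t=\LL_{G_t}H_{t+1}$ for $1\leq t<s$. Then $H_t\in\thick(G_t\oplus\dots\oplus G_s)$ and $(G_0,H_1)\preceq\E$.

For $2\leq t<s$ we have $\Hom^\ast(G_{t-1},H_{t+1})=0$ and $\Hom^\ast(G_0,G_t)=0$ by \eqref{eq:chord}. So the triangle defining $H_t$ gives
\begin{gather*}
\Hom^\ast(G_{t-1},H_t)\cong\big(\Hom^\ast(G_t,H_{t+1})\otimes\Hom^\ast(G_{t-1},G_t)\big)[1],\\
\Hom^\ast(G_0,H_t)\cong\Hom^\ast(G_0,H_{t+1}).
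\end{gather*}
Hence $\Hom^\ast(G_0,H_2)$ is non-zero and lies in degree $0$, while $V=\Hom^\ast(G_1,H_2)\otimes\Hom^\ast(G_0,G_1)$ is non-zero and lies in degree
\[
e=d_1+\dots+d_s-(s-2).
\]
The hypothesis excludes the case $s=2$, $d_1=d_2=0$, so $e<0$. Now $\Hom^\ast(G_0,H_1)$ is the cone of a map $V\to\Hom^\ast(G_0,H_2)$, which is zero for degree reasons. So it is non-zero in the two degrees $0$ and $e-1$. This contradicts purity and proves the claim.

Let $J$ be the set of indices $1<j<n$ which can be reached from $1$ by a chain, and let $J'$ be the set of the other indices $1<j<n$. Then $\Hom^\ast(E_j,E_{j'})=0$ for $j\in J\cup\{1\}$ and $j'\in J'$. By the claim, $\Hom^\ast(E_j,E_n)=0$ for $j\in J$. So $\big((E_j)_{j\in J'},E_1,E_n,(E_j)_{j\in J}\big)$ is an exceptional sequence.
\end{proof}

\section{Algebras without the reachable-in-face or the non-leaving-face property}\label{sec:counter}

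In this section $\D=K^b(\operatorname{proj}\Lambda)$ and $R=\Lambda=E_1\oplus E_2\oplus E_3$, with each $E_i$ indecomposable. Indices are written in the basis $[E_1],[E_2],[E_3]$.

\begin{construction}\label{cons}
Let $\Gamma$ be a finite dimensional local algebra, $M$ a non-zero finite dimensional left $\Gamma$-module, and $c\geq1$. Put
\[
\Lambda(\Gamma,M,c)=\begin{pmatrix}\k&0&0\\ M&\Gamma&0\\ \k^c&DM&\k\end{pmatrix},\qquad DM\cdot M=0.
\]
Thus $\Hom(E_1,E_2)=M$, $\Hom(E_2,E_3)=DM$, $\Hom(E_1,E_3)=\k^c$, and every composite $E_1\to E_2\to E_3$ is zero.
\end{construction}

Each algebra used below has an anti-automorphism interchanging the vertices $1$ and $3$. So $X\mapsto\Hom_\Lambda(X,\Lambda)[1]$ induces a duality of $R\ast R[1]$, which acts on indices by $(x_1,x_2,x_3)\mapsto(-x_3,-x_2,-x_1)$. If $\Gamma=\k$, then $(E_1,E_2,E_3)$ is a presilting exceptional sequence. It is not pure, since $\Hom^\ast(E_1,\LL_{E_2}E_3)$ is non-zero in degrees $-1$ and $0$.

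\subsection{A disconnected face}
Let $c=1$ and $p=\dim M$. Denote by $G$, $Z$ and $Z'$ the cones of the morphisms
\[
z\colon E_1\to E_3,\qquad E_1^p\to E_2,\qquad E_2\to E_3^p,
\]
whose components are bases of $\k$, $M$ and $DM$ respectively. These cones are indecomposable. The duality fixes $G$ and interchanges $Z$ and $Z'$. Put
\[
V_+=G\oplus Z'\oplus E_3,\qquad V_-=E_1[1]\oplus Z\oplus G.
\]

\begin{lemma}\label{lem:seven}
The objects $V_+$ and $V_-$ are vertices of $\EG(\Lambda(\Gamma,M,1))$, and they are joined by a path of length $7$.
\end{lemma}

\begin{proof}
Consider the sequence
\begin{gather*}
V_+,\quad E_1\oplus Z'\oplus E_3,\quad R,\quad E_1\oplus E_2\oplus E_3[1],\\
E_1\oplus E_2[1]\oplus E_3[1],\quad R[1],\quad E_1[1]\oplus Z\oplus E_3[1],\quad V_-.
\end{gather*}
For the first two objects, every morphism $Q\to P$ between the terms of the presentation factors through $f$, so \eqref{eq:rigid} holds. The last two objects are their duals. For the other four, $\Hom(Q,P)=0$. Consecutive objects differ in one summand.
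\end{proof}

For a tame example, let $\widehat\Lambda$ be the algebra generated by morphisms
\[
z\colon E_1\to E_3,\quad \alpha\colon E_1\to E_2,\quad \beta\colon E_3\to E_2,\quad \gamma\colon E_2\to E_1,\quad \delta\colon E_2\to E_3
\]
subject to $\alpha\gamma=\beta\delta=\delta\alpha=\gamma\beta=0$. It is a finite dimensional gentle algebra, with unique maximal path $\delta\beta z\gamma\alpha$. Its quotient
\[
\Lambda'=\widehat\Lambda/(\gamma\alpha,\ \delta\beta,\ \beta z\gamma)
\]
is a string algebra of dimension ten. Over $\Lambda'$ we again denote the cone of $z$ by $G$.

\begin{theorem}\label{thm:counter}
Neither the eight-dimensional algebra $\Lambda(\k,\k^2,1)$ nor the string algebra $\Lambda'$ has the reachable-in-face property. The graph $\EG(\Lambda')$ is connected.
\end{theorem}

\begin{proof}
Let $\Lambda$ be either algebra. Since $\Hom(E_1,E_3)=\k z$, the objects $G\oplus E_3$ and $G\oplus E_1[1]$ are presilting. We show that no path in $\EG_G(\Lambda)$ joins a vertex containing $E_3$ to a vertex containing $E_1[1]$.

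Let $\phi(X)$ be the sum of the coordinates of $\ind X$, so that $\phi(G)=0$. We claim that a presilting object $X\in R\ast R[1]$ which has $G$ as a summand and satisfies $\phi(X)=0$ lies in $\add G$. Take a radical presentation $f\colon Q\to P$ of $X$. Then $E_1$ occurs in $Q$ and $E_3$ occurs in $P$. By Lemma~\ref{lem:E} and duality, we may assume that it has the form
\[
f\colon E_1^{v+w}\to E_2^v\oplus E_3^w.
\]
Choose a basis of the two-dimensional space $\Hom(E_1,E_2)$, taking $\alpha,\beta z$ in the case of $\Lambda'$. Then $f$ consists of two $v\times(v+w)$ matrices $A,A'$ and a $w\times(v+w)$ matrix $C$. The morphisms $E_2\to E_3$ act trivially on $f$. So $\Aut P\times\Aut Q$ acts by changes of bases and, in the case of $\Lambda'$, by adding linear combinations of rows of $C$ to rows of $A'$. These operations multiply the polynomial
\[
\det\begin{pmatrix}tA+A'\\ C\end{pmatrix}\in\k[t]
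\]
by non-zero scalars. Every polynomial of degree $v$ occurs in this way, as one sees from diagonal matrices. Hence, if $v>0$, there is a non-constant invariant rational function on $\Hom(Q,P)$, and there is no open orbit. By Lemma~\ref{lem:E} we get $v=0$. Then $\ind X=w\ind G$, so $X\cong G^w$, as claimed.

Let $G\oplus X_1\oplus X_2$ be a vertex. If $\phi(X_1)\phi(X_2)\leq0$, then some $G\oplus X_1^a\oplus X_2^b$ with $(a,b)\neq(0,0)$ contradicts the claim. So $\phi(X_1)$ and $\phi(X_2)$ are non-zero and have the same sign. Adjacent vertices of the face share a summand other than $G$, so this sign is constant along paths in the face. But $\phi(E_3)=1$ and $\phi(E_1[1])=-1$.

For $\Lambda(\k,\k^2,1)$, the theorem now follows from Lemma~\ref{lem:seven}. It remains to show that $\EG(\Lambda')$ is connected, for which we argue as in \cite{DFGL}. By \eqref{eq:rigid}, tensoring with $\Lambda'$ sends two-term presilting complexes over $\widehat\Lambda$ to presilting complexes with the same indices. So each maximal cone of the fan of $\widehat\Lambda$ lies in a maximal cone of the fan of $\Lambda'$, and adjacent cones lie in equal or adjacent cones. Every maximal cone for $\Lambda'$ is obtained, because the fan of a gentle algebra is dense \cite{AY}. Finally, $\EG(\widehat\Lambda)$ is connected by \cite{FGLZ,HZZ}.
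\end{proof}

\subsection{A face left by shortest paths}
Let $M=\k^r$ have basis $e_1,\dots,e_r$, and let $\epsilon_{ts}$ be the matrix unit sending $e_s$ to $e_t$. Let $\Gamma_r$ be the local algebra spanned by the identity and the $\epsilon_{ts}$ with $t>s$. Transposition in the antidiagonal provides the anti-automorphism mentioned above.

\begin{theorem}\label{thm:nlf}
The algebra $\Lambda=\Lambda(\Gamma_r,\k^r,1)$ is $\tau$-tilting finite, and the distance from $V_+$ to $V_-$ in $\EG_G(\Lambda)$ is $r+2$. Hence, for $r\geq6$, every shortest path from $V_+$ to $V_-$ leaves this face.
\end{theorem}

\begin{proof}
Put $M_i=\langle e_1,\dots,e_i\rangle$. For $0\leq l\leq i\leq r$, let $Z_{l,i}$ be the cone of
\[
E_1\otimes M_i\to E_2\oplus(E_3\otimes M_i/M_l),
\]
given by the inclusion $M_i\to M$ and the projection $M_i\to M_i/M_l$. Its index is $(-i,1,i-l)$, and $Z_{r,r}=Z$. As the first map is injective and the second is surjective, none of $E_1[1],G,E_3$ is a summand of $Z_{l,i}$. So $Z_{l,i}$ is indecomposable.

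By \eqref{eq:E}, the space $\Hom^1(Z_{l,i},Z_{l',i'})$ is the quotient of $\Hom_\k(M_i,M)$ by the restrictions of elements of $\Gamma_r$ and by the maps $M_i\to M_{i'}$ sending $M_l$ into $M_{l'}$. It is therefore spanned by the $\epsilon_{ts}$ with
\[
i'<t\leq s\leq i\qquad\text{or}\qquad l'<t\leq s\leq l,
\]
and the sum of those with $t=s$ is zero in it. So it vanishes whenever there is at most one such pair $(t,s)$. It follows that each of the triples
\begin{gather*}
\{(l,i),(l+1,i),(l,i+1)\},\quad\{(l+1,i),(l,i+1),(l+1,i+1)\}\qquad(0\leq l<i<r),\\
\{(i,i),(i,i+1),(i+1,i+1)\}\qquad(0\leq i<r)
\end{gather*}
labels a vertex of $\EG(\Lambda)$. By \eqref{eq:E} again, $E_3$ is compatible with $G$ and with every $Z_{0,i}$, and $G$ is compatible with every $Z_{l,r}$.

Let $O$ be the orthant of all $(-u,v,w)$ with $u,v,w\geq0$. In the coordinates $(l,i)=(u-w,u)$, its slice $v=1$ is the region $i\geq0$, $l\leq i$. The triples above triangulate the triangle $0\leq l\leq i\leq r$. Adding the index of $E_3$, $G$ or $E_1[1]$ translates the slice by $(-1,0)$, $(0,1)$ or $(1,1)$. So the rest of the slice is covered by the cones of the vertices $E_3\oplus Z_{0,i}\oplus Z_{0,i+1}$ and of the vertices
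\begin{equation}\label{eq:half}
G\oplus E_3\oplus Z_{0,r},\qquad G\oplus Z_{l,r}\oplus Z_{l+1,r}\quad(0\leq l<r),\qquad V_-.
\end{equation}
Thus $O$ is covered by finitely many cones of the fan, and so is its image under the duality. In a radical presentation, a summand $E_1$ of $P$ or a summand $E_3$ of $Q$ splits off. Hence every indecomposable presilting object other than $E_1$ and $E_3[1]$ has its index in one of these two orthants. So $\Lambda$ is $\tau$-tilting finite.

The $r+2$ vertices \eqref{eq:half}, followed by their duals, form a cycle of length $2r+4$ on which $V_-$ and $V_+$ are opposite. Since $\EG_G(\Lambda)$ is $2$-regular, this cycle is one of its connected components. This gives the distance, and the last assertion follows from Lemma~\ref{lem:seven}.
\end{proof}

\subsection{A disconnected exchange graph}
The next proof treats an algebra with radical square zero one orthant at a time, as in \cite{Ao}.

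\begin{theorem}\label{thm:infinite}
The exchange graph of $\Lambda(\k,\k^2,2)$ has infinitely many connected components. In particular, a quotient of a finite dimensional hereditary algebra can have a disconnected exchange graph.
\end{theorem}

\begin{proof}
Consider indices $(-u,v,w)$ with $u,w\geq0$. For $v\geq0$, a morphism $E_1^u\to E_2^v\oplus E_3^w$ is a representation of the quiver $H^+\colon 2\leftleftarrows1\rightrightarrows3$. For $v\leq0$, a morphism $E_1^u\oplus E_2^{-v}\to E_3^w$ is a representation of $H^-\colon 1\rightrightarrows3\leftleftarrows2$. In each case \eqref{eq:E} computes $\Ext^1$ of representations. The Tits forms are
\[
q^+=(w-u)^2+v^2-2uv,\qquad q^-=(w-u)^2+v^2+2vw.
\]
In the plane $u=1$ we use the coordinates $(t,v)$, where $t=w-1$. Call a rational point \emph{rigid} if a positive multiple of it is the index of a presilting object. The Tits form is positive on a non-zero representation without self-extensions. So there is no rigid point in the convex sets
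\[
\Omega^+=\{t^2+(v-1)^2\leq1\},\qquad\Omega^-=\{(t+v)^2\leq-2v\},
\]
on which $q^+\leq0$ and $q^-\leq0$ respectively. Both contain $o=(0,0)$.

Let $\k[x,y]_i$ be the space of forms of degree $i$. Let $Y_i$ be the representation $\k[x,y]_{i-1}\rightrightarrows\k[x,y]_i$ of $1\rightrightarrows3$ given by multiplication by $x$ and $y$. It corresponds to the point $y_i=(1/i,0)$. We have $\Ext^1(Y_i,Y_j)=0$ for $j\geq i-1$, and $\Hom(Y_i,Y_{i+1})=\langle x,y\rangle$. Fix an odd integer $i\geq3$, and let $S$ be the simple representation at $2$. We construct representations $A^\pm$ of $H^\pm$ with
\begin{equation}\label{eq:orth}
\Ext^1(Y_i,A^\pm)=0=\Ext^1(A^\pm,Y_i).
\end{equation}

Over $H^+$, take an extension $0\to S\to A^+\to Y_{i+1}^{2i}\to0$. It is given by $2i$ maps $\psi_j\colon\k[x,y]_i\to\k^2$. Choose them so that the composites $\psi_jx$ form a basis of $\Hom_\k(\k[x,y]_{i-1},\k^2)=\Ext^1(Y_i,S)$. Then $\Ext^1(Y_i,A^+)=0$, and $\Ext^1(A^+,Y_i)=0$ because $S$ is projective. We have $q^+(A^+)=1-4i<0$.

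Over $H^-$, take an extension $0\to Y_{i-1}^{i+1}\to A^-\to S\to0$. It is given by $i+1$ maps $\psi_j\colon\k^2\to\k[x,y]_{i-1}$. Take the maps which send one basis vector to a monomial with even exponents and the other to zero. The $x\psi_j$ and $y\psi_j$ span $\Hom_\k(\k^2,\k[x,y]_i)=\Ext^1(S,Y_i)$. Then $\Ext^1(A^-,Y_i)=0$, and $\Ext^1(Y_i,A^-)=0$ because $S$ is injective. We have $q^-(A^-)=2-i^2<0$.

Let $a^\pm\in\Omega^\pm$ be the points corresponding to $A^\pm$. By \eqref{eq:orth} and \cite[Theorem~1.2]{CBS}, a general representation of dimension vector $s\dim Y_i+s'\dim A^\pm$ has a direct summand of dimension vector $s'\dim A^\pm$. If $s'>0$, this summand has self-extensions. A representation without self-extensions has an open orbit, so none exists in this dimension vector. Hence $y_i$ is the only rigid point on the boundary of the quadrilateral with vertices $o,a^+,y_i,a^-$.

Let $K_i\subset\mathbb{R}^3$ be the cone over this quadrilateral. Its boundary does not meet the relative interior of any cone of the fan of dimension at least two. Indeed, a non-empty intersection would contain a rational point. This point would be rigid, and so would lie on the ray of $Y_i$, which is itself a cone of the fan. For a connected component of the exchange graph, the union of the interiors of its maximal cones and the relative interiors of their facets is connected. So this union lies either inside or outside $K_i$.

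Choose a vertex $T_j$ containing $Y_j\oplus Y_{j+1}$. The open segment from $y_j$ to $y_{j+1}$ lies inside $K_i$ if $j\geq i$, and outside otherwise. Hence $T_2,T_4,T_6,\dots$ lie in pairwise different components.
\end{proof}

\section{Connectedness of faces}\label{sec:conn}

\subsection{The main theorem}
The argument rests on the following lemma, whose proof is postponed to Section~\ref{subsec:proof}.

\begin{lemma}\label{lem:main}
Let $\E=(E_1,\dots,E_n)$ be a pure presilting exceptional sequence, and let
\[
Q\xrightarrow{f}P\to U\to Q[1]
\]
be a triangle in which $U$ is presilting and $P,Q\in\add\bigoplus_iE_i$ have no indecomposable summand in common. Let $\W\subseteq\D$ be a subcategory which is closed under extensions and direct summands and contains $P$ and $Q[1]$. Then the following hold.
\begin{enumerate}
\item[(a)] The non-isomorphic indecomposable summands of $U$ can be ordered into an exceptional sequence $\mathbb{U}\preceq\E$.
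\item[(b)] Each of them is linked in $\W$ to an indecomposable summand of $P\oplus Q[1]$.
\item[(c)] $\ell(U)\leq\ell(P\oplus Q)$, and the inequality is strict if $f\neq0$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\E=(E_1,\dots,E_n)$ be a pure presilting exceptional sequence, and let $R=\bigoplus_iE_i$.
\begin{enumerate}
\item The indecomposable summands of any basic presilting object in $R\ast R[1]$ can be ordered into an exceptional sequence $\mathbb{U}\preceq\E$.
\item Every face of $\EG(R)$ is connected. In particular, $\EG(\End R)$ is connected and $\End R$ has the reachable-in-face property.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:E}, we may apply Lemma~\ref{lem:main} with $\W=R\ast R[1]$ to a radical presentation of any presilting object in $R\ast R[1]$. This gives (1).

We prove (2) by induction on $n$, the case $n=0$ being trivial. Let $G\in R\ast R[1]$ be indecomposable and presilting. By (1), it is exceptional, and the summands of its Bongartz completion $G\oplus B$ form a sequence
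\[
(B_1,\dots,B_{i-1},G,B_{i+1},\dots,B_n)\preceq\E.
\]
We have $\LL_GB_j=B_j$ for $j<i$. So moving $G$ to the end by mutations shows that $(\LL_GB_j)_{j\neq i}\preceq\E$. This sequence is therefore pure, and it is presilting by Theorem~\ref{thm:red}. By the same theorem and the induction hypothesis, every face $\EG_{G\oplus G'}(R)$ is connected.

It remains to treat the whole graph. The objects
\[
E_1\oplus\dots\oplus E_i\oplus E_{i+1}[1]\oplus\dots\oplus E_n[1]\qquad(0\leq i\leq n)
\]
are presilting, so $R$ and $R[1]$ lie in one component. Let $U$ be a vertex and $X_0$ an indecomposable summand of $U$. By Lemma~\ref{lem:main}~(b), there are indecomposable objects $X_0,\dots,X_t$ in $R\ast R[1]$ such that consecutive ones are compatible and $X_t$ is a summand of $R\oplus R[1]$. Each face $\EG_{X_j}(R)$ is connected, and consecutive ones meet by Theorem~\ref{thm:known}~(1). The first contains $U$, and the last contains $R$ or $R[1]$. So $U$ lies in the component of $R$.
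\end{proof}

\begin{corollary}\label{cor:main}
Every face of the exchange graph of support $\tau$-tilting $\Lambda$-modules is connected in each of the following cases.
\begin{enumerate}
\item $\Lambda$ is the endomorphism algebra of a presilting object in the bounded derived category of an $\Ext$-finite hereditary abelian category. This includes every piecewise hereditary algebra.
\item $\Lambda$ is the endomorphism algebra of a strong exceptional sequence on a del Pezzo surface.
\item $\Lambda$ is the Beilinson algebra $\End_{\PP^d}(\OO\oplus\dots\oplus\OO(d))$, for any $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:ex}.
\end{proof}

\subsection{Exceptional bundles on projective spaces}
A vector bundle $\mathcal{E}$ on $\PP^d$ has \emph{homological dimension at most one} if there is an exact sequence
\begin{equation}\label{eq:res}
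0\to Q\xrightarrow{f}P\to\mathcal{E}\to0
\end{equation}
in which $P$ and $Q$ are direct sums of line bundles of arbitrary degrees. By Horrocks' theorem, this is equivalent to $H^i(\mathcal{E}(k))=0$ for all $k$ and $1\leq i\leq d-2$. For $d=2$ the condition is empty, so the next theorem contains the result of \cite{GR} on $\PP^2$.

\begin{theorem}\label{thm:bundle}
Let $d\geq2$. Every exceptional bundle of homological dimension at most one on $\PP^d$ is a term of an exceptional sequence equivalent to $(\OO,\dots,\OO(d))$.
\end{theorem}

\begin{proof}
The sequences $(\OO(t),\dots,\OO(t+d))$, for $t\in\mathbb{Z}$, are all equivalent \cite{GR,B}. So we may assume that $\mathcal{E}$ is not a line bundle. Choose \eqref{eq:res} with $f$ radical, and let $t$ and $s$ be the least and the greatest degree of a line bundle summand of $P\oplus Q$. A summand $\OO(s)$ of $Q$ would lie in the kernel of $f$, and a summand $\OO(t)$ of $P$ would split off from $\mathcal{E}$. So $\OO(s)$ occurs in $P$ and $\OO(t)$ occurs in $Q$. By Theorem~\ref{thm:main}~(1) and Proposition~\ref{prop:ex}~(3), it suffices to show that $s-t\leq d$.

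Put $\mathcal{A}=\mathcal{E}^\vee\otimes\mathcal{E}$. This sheaf is quasi-isomorphic to the complex
\[
P^\vee\otimes Q\to(P^\vee\otimes P)\oplus(Q^\vee\otimes Q)\to Q^\vee\otimes P
\]
in degrees $-1,0,1$. The hypercohomology spectral sequence of any twist of this complex has only the rows $0$ and $d$. Since $d\geq2$, it degenerates at the second page. Hence $H^1(\mathcal{A}(t-s))$ contains the cokernel of the map
\[
\Hom(P,P(t-s))\oplus\Hom(Q,Q(t-s))\to\Hom(Q,P(t-s))
\]
induced by $f$. The image of this map consists of radical morphisms, while $Q$ and $P(t-s)$ have the common summand $\OO(t)$. So $H^1(\mathcal{A}(t-s))\neq0$.

It remains to show that $H^1(\mathcal{A}(k))=0$ for all $k\leq-d-1$. By Serre duality,
\[
H^1(\mathcal{A}(-d-1))\cong D\Ext^{d-1}(\mathcal{E},\mathcal{E})=0.
\]
Let $H$ be a hyperplane, $Y'$ a hypersurface of degree $d$, and $Y=H+Y'$. By this vanishing, $H^0(\mathcal{A})\to H^0(\mathcal{A}|_Y)$ is surjective, so $H^0(\mathcal{A}|_Y)$ is spanned by the identity. The identity does not vanish on $Y'$. Hence the exact sequence
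\[
0\to\mathcal{A}|_H(-d)\to\mathcal{A}|_Y\to\mathcal{A}|_{Y'}\to0
\]
gives $H^0(\mathcal{A}|_H(k))=0$ for $k=-d$, and therefore for all $k\leq-d$. For these $k$, the map $H^1(\mathcal{A}(k-1))\to H^1(\mathcal{A}(k))$ is injective. The required vanishing follows by descending induction from $k=-d-1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{subsec:proof}
We argue by induction on $m=\ell(P\oplus Q)$, for all sequences $\E$ at once and with $\W$ fixed. If $f=0$, then $U=P\oplus Q[1]$ and the assertions are clear. So let $f\neq0$.

After passing to a subsequence of $\E$, we may assume that each $E_i$ occurs in $P\oplus Q$, say with multiplicity $m_i>0$. We call $E_i$ \emph{positive} if it occurs in $P$, and \emph{negative} if it occurs in $Q$. Lemma~\ref{lem:order} will be used without further mention.

Suppose that $E_n$ is negative. Then $\Hom(E_n,P)=0$, so $U=U'\oplus E_n[1]^{m_n}$, where $U'$ is the cone of a non-zero morphism involving only $E_1,\dots,E_{n-1}$. The induction hypothesis for $U'$ gives (a)--(c), with $\mathbb{U}=(\mathbb{U}',E_n[1])$. Suppose that $E_1$ is positive. Then $\Hom(Q,E_1)=0$, so $U=E_1^{m_1}\oplus U'$, and we conclude in the same way with $\mathbb{U}=(E_1,\mathbb{U}')$.

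We may therefore assume that $E_1$ is negative and $E_n$ is positive. Write
\[
P=P'\oplus E_n^{m_n},\qquad Q=E_1^{m_1}\oplus Q'',
\]
and let $f'\colon Q\to P'$ and $f''\colon Q''\to P$ be the corresponding components of $f$. There are three cases.

\medskip
(1) \emph{$f'\neq0$.} Let $Z$ be the cone of $f'$, so that $Z\in\W$. We first show that $Z$ is presilting. Regard a morphism $g\colon Q\to P'$ as a morphism to $P$. By \eqref{eq:rigid}, we have $g=uf+fv$ with $u\in\End P$ and $v\in\End Q$. Since $\Hom(E_n,P')=0$, projecting to $P'$ gives $g=u'f'+f'v$, where $u'\in\End P'$ is a component of $u$. So $f'$ satisfies \eqref{eq:rigid}.

The induction hypothesis applies to $f'$. It shows that the indecomposable summands of $Z$ form a sequence $(Z_1,\dots,Z_s)\preceq(E_1,\dots,E_{n-1})$, that each $Z_j$ is linked in $\W$ to a summand of $P'\oplus Q[1]$, and that
\begin{equation}\label{eq:drop}
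\ell(Z)<m-m_n.
\end{equation}
Put
\[
\F=(Z_1[-1],\dots,Z_s[-1],E_n).
\]
Then $\F\preceq\E$, so $\F$ is a pure exceptional sequence. It is presilting, because $Z$ is presilting and, by Lemma~\ref{lem:E},
\[
\Hom^i(Z[-1],E_n)=\Hom^{i+1}(Z,E_n)=0\qquad(i>0).
\]
The octahedral axiom, applied to $Q\to P\to P'$, gives a triangle
\[
Z[-1]\to E_n^{m_n}\to U\to Z.
\]
This is a presentation of $U$ with respect to $\F$, and $\W$ contains $E_n$ and $Z$. By \eqref{eq:drop}, the induction hypothesis applies to it. We obtain $\mathbb{U}\preceq\F\preceq\E$ and $\ell(U)\leq\ell(Z)+m_n<m$. Moreover, each indecomposable summand of $U$ is linked in $\W$ to $E_n$ or to some $Z_j$, and hence to a summand of $P\oplus Q[1]$.

\medskip
(2) \emph{$f''\neq0$.} Let $Z\in\W$ be the cone of $f''$. Extend a morphism $g\colon Q''\to P$ by zero to $Q$, and write it as $uf+fv$. Since $\Hom(Q'',E_1)=0$, restricting to $Q''$ gives $g=uf''+f''v''$ with $v''\in\End Q''$. So $Z$ is presilting.

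By induction, its indecomposable summands form a sequence $(Z_1,\dots,Z_s)\preceq(E_2,\dots,E_n)$, each of them is linked in $\W$ to a summand of $P\oplus Q''[1]$, and $\ell(Z)<m-m_1$. The sequence $\F=(E_1,Z_1,\dots,Z_s)\preceq\E$ is pure. It is presilting, because $\Hom^i(E_1,P\oplus Q''[1])=0$, and hence $\Hom^i(E_1,Z)=0$, for $i>0$. The octahedral axiom, applied to $Q''\to Q\to P$, gives a triangle
\[
E_1^{m_1}\to Z\to U\to E_1[1]^{m_1}.
\]
Since $m_1+\ell(Z)<m$, the induction hypothesis applies to it, and we conclude as in case (1).

\medskip
(3) \emph{$f'=0$ and $f''=0$.} The only non-zero component of $f$ is then a morphism $h\colon E_1^{m_1}\to E_n^{m_n}$. Denoting its cone by $Z$, we have
\[
U=Z\oplus P'\oplus Q''[1].
\]
Let $1<j<n$. If $E_j$ is positive, then every component $E_1\to E_j$ of a morphism $uf+fv$ is zero, since $\Hom(E_n,E_j)=0$. So \eqref{eq:rigid} gives $\Hom(E_1,E_j)=0$. If $E_j$ is negative, then every component $E_j\to E_n$ of $uf+fv$ is zero, since $\Hom(E_j,E_1)=0$. So $\Hom(E_j,E_n)=0$.

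By Lemma~\ref{lem:adj}, the sequence $\E$ is equivalent to a permutation of itself of the form $(\E_1,E_1,E_n,\E_2)$. Since $h\neq0$ and $\E$ is pure, $\Hom^\ast(E_1,E_n)$ lies in degree $0$, and Lemma~\ref{lem:kron} applies to $h$. Replace $(E_1,E_n)$ by the pair $(Z_1,Z_2)$ given there, and shift the negative terms of $\E_1$ and $\E_2$ by $[1]$. The resulting sequence is equivalent to $\E$ and contains all indecomposable summands of $U$. This proves (a). Assertion (b) follows from Lemma~\ref{lem:kron}~(2), because $E_n\ast E_1[1]\subseteq\W$, and (c) follows from Lemma~\ref{lem:kron}~(3). \qed

\end{document}
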